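\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}{\mathcal}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\tr}{tr}
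\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Higher Complex Structures and Hyperkähler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas conjectured that a higher complex structure on a closed surface, together with a small cotangent vector, determines a family of flat connections $\l\Phi+D+\l^{-1}\Phi^*$. He proposed these families as the twistor lines of a hyperkähler metric linking the cotangent bundle of the Fock--Thomas space to the $\PSL_n(\C)$-character variety.

We introduce a stability condition for such families and prove, for every $n$, that their moduli space is hyperkähler. The metric is positive definite and invariant under the mapping class group. Stable families exist for all data close to Teichmüller space, with a bound depending only on $n$. This establishes Thomas's picture near Teichmüller space and gives an analogue of Donaldson's almost-Fuchsian metric in every rank. For $n\geq3$, we show that the metric extends neither over the whole Fock--Thomas space nor over the whole Hitchin component.
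\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and let $\X$ be its $\PSL_n(\C)$-character variety. Hitchin \cite{Hit92} found a cell $\Hit\subset\X$ of real representations, the \textbf{Hitchin component}, which for $n=2$ is the Teichmüller space $\T$. His description uses the hyperkähler moduli space of Higgs bundles on a fixed Riemann surface, and this choice breaks the symmetry under the mapping class group $\Mod(S)$. Fock and Thomas \cite{FT} introduced \textbf{higher complex structures} as a description free of such a choice. Their moduli space $\T^n$ is a complex manifold containing $\T$, of the same real dimension as $\Hit$.

In \cite{Thomas}, Thomas proposes an analogue of non-abelian Hodge theory for these structures. A higher complex structure $\mu$ is encoded by a nilpotent matrix-valued 1-form $\Phi$. We call \textbf{pencil} a family of flat connections
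\begin{equation}\label{Eq:pencil}
C(\l)=\l\Phi+D+\l^{-1}\Phi^*,\qquad \l\in\C^*,
\end{equation}
where the adjoint refers to a Hermitian metric $h$ and $D$ is unitary. Thomas shows that $D$ determines a covector $t$ of $\T^n$ at $\mu$. His main conjecture \cite[Conjecture 5.4]{Thomas} is the converse: $\mu$ and a small covector $t$ determine a pencil. It is motivated by a conjectural \textbf{twistor picture}, in which pencils are the twistor lines of a hyperkähler structure identifying a neighborhood of $\T^n$ in $T^*\T^n$ with a neighborhood of $\Hit$ in $\X$.

For $n=2$, pencils are equivariant minimal surfaces in hyperbolic 3-space \cite{Fock}, and the metric is the one constructed by Donaldson on almost-Fuchsian space \cite{Donaldson,Trautwein}; see \cite{EMRST} for a complex extension. In higher rank, Kydonakis--Reid--Thomas \cite{KRT} constructed pencils with $t=0$ near $\T$ and left the case of non-zero covectors open. Chatzimarkou \cite{Chatz} showed that their global existence and uniqueness conjecture is false for $n\geq 3$.

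In this paper we construct the hyperkähler metric in every rank, and we show that it does not extend to the global picture.

\bigskip
\noindent\textbf{\textit{Structure and results.}}
Section \ref{Sec:pencils} sets up higher complex structures and pencils. In Section \ref{Sec:stab} we attach to a pencil a quadratic form, which for $n=2$ is the second variation of area, and use it to define \textbf{stable} pencils. The main result, proved in Section \ref{Sec:moduli}, concerns all stable pencils and has no smallness assumption.

\begin{introthm}[Theorem \ref{Thm:HK}]
The moduli space $\M$ of stable pencils is hyperkähler, with a positive definite $\Mod(S)$-invariant metric. In one complex structure it is locally isomorphic to $T^*\T^n$ as a holomorphic symplectic manifold. In the complex structure labelled by $\l\in\C^*$, the monodromy of $C(\l)$ identifies its holomorphic symplectic form with Goldman's.
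\end{introthm}

The proof treats the flatness of \eqref{Eq:pencil} as a hyperkähler moment map equation for an \emph{indefinite} metric. The conjugations of $\Phi$ are positive directions, the variations of $\mu$ are negative directions, and higher diffeomorphisms are null directions. Stability forces the quotient to remove all positive directions. What remains is negative definite, and our metric is its opposite.

Section \ref{Sec:Fuchs} proves the two conjectures near Teichmüller space.

\begin{introthm}[Theorem \ref{Thm:exist}]
There is $\varepsilon>0$, depending only on $n$, with the following property. On every closed hyperbolic surface, every higher complex structure with covector $(\mu,t)$ of Hölder norm less than $\varepsilon$ comes from a stable pencil. Up to gauge, this pencil is unique among those whose metric is close to the Fuchsian one.
\end{introthm}

\begin{introthm}[Theorem \ref{Thm:twistor}]
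An invariant neighborhood $U$ of $\T$ in $T^*\T^n$ carries a $\Mod(S)$-invariant hyperkähler metric whose twistor lines are pencils. The monodromy of $C(1)$ maps $U$ diffeomorphically onto an open set $U'\subset\X$ of Borel Anosov representations. It maps the zero section onto $U'\cap\Hit$, where Goldman's form is Kähler for the complex structure of $\T^n$.
\end{introthm}

In Section \ref{Sec:cyclic} we show that a restriction of this kind is necessary.

\begin{introthm}[Theorem \ref{Thm:no}]
For $n\geq3$, this hyperkähler structure extends neither to a neighborhood of all of $\T^n$ in $T^*\T^n$, nor to a neighborhood of all of $\Hit$ in $\X$.
\end{introthm}

Uniqueness among all Hermitian metrics already fails for $n=2$ and small $t$ \cite{HL}. We do not prove that $\M\to T^*\T^n$ is globally injective, nor that $\M$ is Hausdorff outside the part described in Theorem C. Appendix \ref{App} contains a matrix computation.

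\bigskip
\noindent\textbf{\textit{Related work.}}
The notion of a positive metric, the canonical connection for $t=0$, and the realization of higher diffeomorphisms by $\l$-dependent gauge transformations come from \cite{KRT}. The quaternionic formalism is modelled on \cite{Hit87,HKLR}.

Other invariant structures are known in higher rank. Those obtained from minimal surfaces and compatible with Goldman's form are indefinite \cite{RT,ES,CTW}. For $n=3$, Kim--Wan \cite{KW} obtain compatible Kähler metrics using a Moser argument. Nolte \cite{Nolte} notes that the Feix--Kaledin theorem gives hyperkähler metrics near the zero section of $T^*\T^n$, without a link to pencils.

\bigskip
\noindent\textbf{\textit{Notations.}}
We put $N=\frac12(n^2-1)|\chi(S)|$. The canonical bundle of a Riemann surface $\Sigma$ is $K$, and smooth sections are denoted by $\Gamma$. A 1-form is written $\alpha=\alpha_1dz+\alpha_2d\bar z$. The adjoint $*$ also conjugates differential forms. For matrix-valued 1-forms we set $\langle\alpha,\beta\rangle=\int_S\tr\alpha\wedge\beta$. On cohomology with coefficients in a flat adjoint bundle, this pairing is Goldman's form $\omega_G$. Hölder norms $\|\cdot\|_k$ are $C^{k,1/2}$-norms, computed on unit balls of the universal cover of $\Sigma$.

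\section{Higher complex structures and pencils}\label{Sec:pencils}

We recall higher complex structures in matrix form. We then reduce the construction of a pencil to one equation for a Hermitian metric.

\subsection{Fock fields}

Fix a reference Riemann surface structure $\Sigma$ on $S$. Put $V=K^{(n-1)/2}\oplus\dots\oplus K^{-(n-1)/2}$ and $\g=\mathfrak{sl}(V)$. Gauge transformations are sections of $\PSL(V)$, and Hermitian metrics have determinant one. In the frame given by a coordinate $z$, let $f=\sum E_{i+1,i}$.

A higher complex structure is a polynomial $\mu(p)=\mu_2p+\dots+\mu_np^{n-1}$ with $\mu_k\in\Gamma(K^{1-k}\otimes\bar K)$ and $|\mu_2|<1$. Its \textbf{Fock field} is
\begin{equation}\label{Eq:Phi}
\Phi=f\,dz+\mu(f)\,d\bar z .
\end{equation}
Let $Z\subset\g$ be the bundle spanned by $f,\dots,f^{n-1}$. It is the centralizer of $\Phi(v)$ for every real vector $v\neq0$. Its orthogonal for the trace form is $Z^\perp=[f,\g]$, which contains $Z$.

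Fock fields have an intrinsic description \cite{KRT}: they are the 1-forms with $\Phi\wedge\Phi=0$, principal nilpotent on non-zero real vectors, and inducing the orientation of $S$. Each can be put in the form \eqref{Eq:Phi}, uniquely up to the connected group $\mc Z=\Gamma(\exp Z)$. In particular, orientation-preserving diffeomorphisms act on them.

Write a section of $Z$ as $\zeta=u(f)$, with $u$ a polynomial without constant term, and denote derivatives in $p$ by a prime. Define
\begin{equation}\label{Eq:dbar}
\delbar_\mu:\Gamma(Z)\to\Gamma(Z\otimes\bar K),\qquad \delbar_\mu\zeta=(\delbar u-\mu'\del u+u'\del\mu)(f)\,d\bar z .
\end{equation}
This operator is triangular. Its diagonal entries are Cauchy--Riemann operators, for the complex structure $\mu_2$, on the bundles $K^{1-k}$ with $2\leq k\leq n$. These have negative degree. So $\delbar_\mu$ is elliptic and injective, and its cokernel has dimension $N$ by Riemann--Roch.

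The space $\T^n$ is the quotient of the space of all $\mu$ by higher diffeomorphisms, that is, by Hamiltonian isotopies of $T^*S$ preserving the zero section. We use the following facts.

\begin{thm}[Fock--Thomas \cite{FT}, Nolte \cite{Nolte}]\label{Thm:FTN}
\leavevmode
\begin{enumerate}
\item The space $\T^n$ is a smooth manifold and the projection $\mu\mapsto[\mu]$ is smooth. The tangent space to the orbit of $\mu$ is the image of $\delbar_\mu$, and $T_{[\mu]}\T^n=\operatorname{coker}\delbar_\mu$.
\item Call $\mu$ harmonic if, with respect to the complex structure it induces and the hyperbolic metric $g_\Sigma$, each $\bar\mu_kg_\Sigma^{k-1}$ is holomorphic. Every class has a harmonic representative, unique up to isotopy. This identifies $\T^n$ equivariantly with a smooth vector bundle over $\T$.
\end{enumerate}
\end{thm}

Higher diffeomorphisms act holomorphically on the space of all $\mu$. Hence $\T^n$ is a complex manifold, with charts given by small complex affine subspaces transverse to the orbits.

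A tuple $t=(t_2,\dots,t_n)$ with $t_k\in\Gamma(K^k)$ pairs with variations of $\mu$ by $t(\dot\mu)=\sum_k\int_St_k\dot\mu_k\,dz\wedge d\bar z$. It is \textbf{$\mu$-holomorphic} if it annihilates the image of $\delbar_\mu$. Integrating by parts gives the equation of \cite{FT,Thomas}. Thus the $\mu$-holomorphic $t$ form the space $T^*_{[\mu]}\T^n$, and we write $[\mu,t]\in T^*\T^n$. Over a smooth family of $\mu$ they form a smooth vector bundle, being the kernels of surjective elliptic operators.

\subsection{Connections and covectors}

Let $D$ be a connection with $D\Phi=0$. Locally $D=d+A$, and the condition reads
\begin{equation}\label{Eq:DPhi}
[A_2,f]=\del\Phi_2+[A_1,\Phi_2].
\end{equation}
Following \cite{Thomas}, the \textbf{covector} of $D$ is given by $t_k=\tr(f^{k-1}A_1)$. It is invariant under $\mc Z$.

The covector does not depend on $\Sigma$. Indeed $t(\dot\mu)=\langle D-D_0,\dot\Phi\rangle$, where $D_0$ is any connection preserving the flag of kernels of the powers of $\Phi$, and $\dot\Phi$ is any strictly lower triangular variation representing $\dot\mu$. Two such variations differ by $[\Phi,x]$ with $x$ lower triangular, which contributes $\pm\int\tr(x\,D_0\Phi)=0$.

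Consider the subbundles of $\g\otimes T^{*\C}S$
$$\Lambda_+=[\Phi,\g],\qquad \Lambda=\Lambda_+\oplus Z\,d\bar z .$$
The sections of $\Lambda$ are the first order variations of $\Phi$ among Fock fields.

\begin{lemma}\label{Lem:Lag}
The bundle $\Lambda$ is Lagrangian for $\tr\alpha\wedge\beta$ and contains $Z\otimes T^{*\C}S$. For every $t$, the connections with $D\Phi=0$ and covector $t$ form a non-empty affine space over $\Gamma(\Lambda)$.
\end{lemma}

\begin{proof}
The kernel of $x\mapsto[\Phi,x]$ is $Z$, so $\Lambda$ has rank $n^2-1$. It is isotropic because $\Phi\wedge\Phi=0$, $[\Phi,Z]=0$ and $Z\subset Z^\perp$. Hence it equals its orthogonal:
$$\Lambda=\{\alpha\mid[\Phi\wedge\alpha]=0,\ \alpha_1\in Z^\perp\}.$$
This gives all claims except existence. For any $A_1$, the right hand side of \eqref{Eq:DPhi} lies in $Z^\perp=[f,\g]$. So we can choose $A_1$ with the required traces and solve for $A_2$. To do this globally, write $D=D_0+A$ with $D_0$ induced by the Levi-Civita connection of $g_\Sigma$, take $A_1$ linear in $t$, and use a fixed right inverse of $\ad_f$.
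\end{proof}

The next lemma is a form of results in \cite{Thomas,KRT}. We prove it in Appendix \ref{App}.

\begin{lemma}\label{Lem:ident}
Let $D\Phi=0$, with curvature $F$ and covector $t$, and let $\zeta\in\Gamma(Z)$. Then
$$D\zeta-\delbar_\mu\zeta\in\Gamma(\Lambda_+)\qquad\text{and}\qquad\int_S\tr(\zeta F)=t(\delbar_\mu\zeta).$$
In particular $D\zeta\in\Gamma(\Lambda)$, and $t$ is $\mu$-holomorphic if and only if $F$ takes values in $Z^\perp$.
\end{lemma}

\subsection{Positive metrics}

A Hermitian metric $h$ defines the pointwise Hermitian form $i\tr\alpha\wedge\beta^*$ on $\g\otimes T^{*\C}S$. Its value on $(\alpha,\alpha)$ is $(|\alpha_1|^2-|\alpha_2|^2)\,i\,dz\wedge d\bar z$. We denote its integral by $H(\alpha,\beta)=i\langle\alpha,\beta^*\rangle$. As in \cite{KRT}, the metric is \textbf{positive} if this form is positive definite on $\Lambda_+$.

\begin{lemma}\label{Lem:conn}
Let $h$ be positive. Then there are orthogonal decompositions
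$$\g\otimes T^{*\C}S=\Lambda\oplus\Lambda^*,\qquad \Lambda=\Lambda_+\oplus\Lambda_-,$$
with $\Lambda_-$ negative definite. For every $t$ there is a unique unitary connection $D=D(\mu,t,h)$ with $D\Phi=0$ and covector $t$. It is a smooth pointwise function of $t$ and of the 1-jets of $\mu$ and $h$.
\end{lemma}

\begin{proof}
The form is positive on $\Lambda_+$ and negative on its complement $Z\,d\bar z$. So it is non-degenerate on $\Lambda$, and the orthogonal $\Lambda_-$ of $\Lambda_+$ in $\Lambda$ is negative definite. Since $\Lambda$ is Lagrangian, its Hermitian orthogonal is $\Lambda^*$.

Take the connection $D'$ built in Lemma \ref{Lem:Lag}, and write its Hermitian part as $\psi+\psi^*$ with $\psi\in\Gamma(\Lambda)$. Then $D'-2\psi$ is unitary. It is unique because a skew-Hermitian element of $\Lambda$ lies in $\Lambda\cap\Lambda^*=0$.
\end{proof}

We write $\alpha^\Lambda$ for the component of $\alpha$ in $\Lambda$. A pencil with positive metric is therefore the same as a triple $(\mu,t,h)$ solving
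\begin{equation}\label{Eq:main}
F+[\Phi\wedge\Phi^*]=0,
\end{equation}
where $F$ is the curvature of $D(\mu,t,h)$. The bracket always takes values in $Z^\perp$. So the left hand side does if and only if $t$ is $\mu$-holomorphic.

\section{Quaternionic structure and stability}\label{Sec:stab}

Throughout this section we fix a pencil with positive metric and study its first order deformations. Let $\kk\subset\g$ be the bundle of skew-Hermitian elements.

\subsection{The space of variations}

With $h$ fixed, a variation of $(\Phi,D)$ has the form $(\phi,\beta-\beta^*)$ for a unique $w=(\phi,\beta)$ in $\mc W=\Gamma(\Lambda)\oplus\Gamma(\Lambda)$. The corresponding variation of $C(\l)$ is
$$e_\l(w)=\l\phi+\beta-\beta^*+\l^{-1}\phi^* .$$
We make $\mc W$ a module over the quaternions $\HH$, with an invariant indefinite metric $G$, by
\begin{gather*}
J_1(\phi,\beta)=(i\phi,-i\beta),\qquad J_2(\phi,\beta)=(-\beta,\phi),\qquad J_3=J_1J_2,\\
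G(w,w')=\re\big(H(\phi,\phi')+H(\beta,\beta')\big).
\end{gather*}
Put $\omega_a=-G(J_a\,\cdot,\cdot)$ and $\Omega_+=\omega_3-i\omega_2$. Explicitly,
$$\omega_1(w,w')=\im\big(H(\phi,\phi')-H(\beta,\beta')\big),\qquad \Omega_+(w,w')=i\big(H(\phi,\beta')-H(\phi',\beta)\big).$$
So $\Omega_+$ is complex bilinear for $J_1$. Since $\Lambda$ and $\Lambda^*$ are isotropic, expanding gives
\begin{equation}\label{Eq:Omega}
\Omega_\l(w,w'):=\langle e_\l(w),e_\l(w')\rangle=\big(\l\Omega_++2\omega_1-\l^{-1}\overline{\Omega}_+\big)(w,w').
\end{equation}

The components of $e_\l(w)$ in $\Lambda$ and $\Lambda^*$ are $\l\phi+\beta$ and $(\bar\l^{-1}\phi-\beta)^*$. The vectors $(\l,1)$ and $(\bar\l^{-1},-1)$ form an orthogonal basis of $\C^2$. Hence $e_\l:\mc W\to\Omega^1(S,\g)$ is a real linear isomorphism, and $I_\l=e_\l^{-1}\circ i\circ e_\l$ acts on $(\phi,\beta)$ by a constant matrix in $\mathfrak{su}(2)$. It is thus a unit imaginary quaternion. As $\l$ varies, $I_\l$ runs through all of these except $\pm J_1$.

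\subsection{Gauge directions}

For $\xi\in\Gamma(\kk)$ put
$$v(\xi)=\big([\Phi,\xi],(D\xi)^\Lambda\big),\qquad Q(\xi,\xi')=G(v(\xi),v(\xi')).$$
Then $e_\l(v(\xi))=C(\l)\xi$, where $C(\l)$ acts as a covariant derivative. We abbreviate $Q(\xi)=Q(\xi,\xi)$.

Let $\mc S\subset\mc W$ be the space of solutions of the linearized equations, $C(\l)e_\l(w)=0$ for all $\l$. By Stokes' theorem,
\begin{equation}\label{Eq:moment}
\Omega_\l(v(\xi),w)=-\int_S\tr\big(\xi\,C(\l)e_\l(w)\big).
\end{equation}
So $w\in\mc S$ if and only if $w$ is $G$-orthogonal to all $J_av(\xi)$, $a=1,2,3$.

Flatness gives $v(\xi)\in\mc S$. Extend $v$ to an $\HH$-linear map $R:\HH\otimes\Gamma(\kk)\to\mc W$. It follows that
\begin{equation}\label{Eq:Gram}
G(Rx,Rx')=Q(x,x'),
\end{equation}
where $Q(x,x')$ means the sum over the four components.

Decompose $\kk=\zz\oplus\mm$ orthogonally, with
$$\zz=\{\zeta-\zeta^*\mid\zeta\in Z\},\qquad \mm=\kk\cap Z^\perp .$$
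Note that $Z\cap Z^*=0$, since a nilpotent matrix commuting with its adjoint is zero. By Lemma \ref{Lem:ident},
\begin{equation}\label{Eq:vz}
v(\zeta-\zeta^*)=(-[\Phi,\zeta^*],D\zeta).
\end{equation}
Applying $J_1$ to this vector amounts to replacing $\zeta$ by $-i\zeta$. So $v(\Gamma(\zz))$ is $J_1$-invariant, and \eqref{Eq:Gram} shows that
$$Q(\Gamma(\zz),\Gamma(\kk))=0 .$$
Put $\mc N=R(\HH\otimes\Gamma(\zz))=v(\Gamma(\zz))+J_2v(\Gamma(\zz))$. From \eqref{Eq:vz} we get
\begin{equation}\label{Eq:higher}
e_\l\big(J_2v(\zeta-\zeta^*)\big)=-C(\l)(\l\zeta+\l^{-1}\zeta^*).
\end{equation}
These are the infinitesimal higher diffeomorphisms. In particular $e_\l(\mc N)$ consists of exact forms.

Let $\mc H$ be the $G$-orthogonal of the image of $R$. It is an $\HH$-module, and
$$\mc N\subset\mc H\subset\mc S\subset\mc N^\perp .$$
The last inclusion holds because $\mc N$ is spanned by the vectors $J_av(\xi)$ with $\xi\in\Gamma(\zz)$.

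\subsection{Stable pencils}

\begin{definition}
A pencil is \textbf{stable} if its metric is positive and $Q(\xi)>0$ for all non-zero $\xi\in\Gamma(\mm)$.
\end{definition}

\begin{example}
Let $n=2$ and $\mu=0$. In a unitary frame, $\Phi=e^\varphi E_{21}dz$ and the entry $(1,2)$ of $A_1$ is $t_2e^{-\varphi}$. Sections of $\mm$ have the form $\xi=\operatorname{diag}(iu,-iu)$ with $u$ real, and
$$Q(\xi)=\int_S\Big(2|\del u|^2+4\big(e^{2\varphi}-|t_2|^2e^{-2\varphi}\big)u^2\Big)\,i\,dz\wedge d\bar z .$$
Up to a constant, this is the second variation of area of the minimal surface. The almost-Fuchsian condition $|t_2|<e^{2\varphi}$ implies stability.
\end{example}

Fix an area form, and let $\mc L$ be the self-adjoint second order operator on $\Gamma(\mm)$ with quadratic form $Q$.

\begin{lemma}\label{Lem:ell}
The operator $\mc L$ is elliptic. For a stable pencil it is invertible, and all pencils with $(\Phi,D,h)$ close enough in $C^1\times C^0\times C^1$ are stable.
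\end{lemma}

\begin{proof}
Let $\kappa\neq0$ be a real covector and $\xi\in\mm$. Write $\kappa\xi=\beta-\beta^*$ with $\beta\in\Lambda$, and $\beta\wedge\kappa=B\,\mathrm{vol}$. Since $\Lambda^*$ is orthogonal to $\Lambda$, the symbol of $Q$ at $\kappa$ pairs $\xi$ with $\xi'\in\kk$ to give
$$\re\big(i\tr\beta\wedge(\kappa\xi')^*\big)=\im\tr(B\xi')\,\mathrm{vol}.$$
This vanishes for $\xi'\in\zz$, because $Q$ does. If it also vanishes for all $\xi'\in\mm$, then $B$ is skew-Hermitian. But $\kappa\xi\wedge\kappa=0$ shows that $B$ is Hermitian. So $B=0$ and $\beta=\kappa\zeta$ for some $\zeta\in\g$. Now $[\Phi\wedge\beta]=0$ says that $\zeta$ commutes with $\Phi(\ker\kappa)$, so $\zeta\in Z$. Hence $\xi\in\zz\cap\mm=0$, which proves ellipticity.

For a stable pencil, $\mc L$ is self-adjoint and injective, hence invertible. Testing $Q\geq0$ on oscillating sections shows that the symbol is non-negative, so it is positive definite. Gårding's inequality and Rellich's theorem then give $Q(\xi)\geq c\|\xi\|_{H^1}^2$ on $\Gamma(\mm)$.

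Transport a nearby pencil to the same metric. Then $\mm$ is still a complement to its bundle $\zz$, and the coefficients of its form $Q$ are uniformly close to ours. So the inequality persists with a smaller constant.
\end{proof}

The following proposition is the core of the paper. Let $\rho_\l$ be the monodromy of $C(\l)$.

\begin{prop}\label{Prop:T}
For a stable pencil, put $T=\mc H/\mc N$.
\begin{enumerate}
\item We have $\mc S=\mc H\oplus v(\Gamma(\mm))$. So $T=\mc S/(v(\Gamma(\kk))+\mc N)$, and the forms $\Omega_\l$ on $\mc S$ descend to $T$.
\item The $\HH$-module $T$ has real dimension $4N$, and $-G$ is positive definite on it.
\item For every $\l\in\C^*$, the map $e_\l$ induces an isomorphism $(T,I_\l)\to H^1(S,\Ad\rho_\l)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w\in\mc N^\perp$. Since $\mc L$ is invertible, there is a unique $x\in\HH\otimes\Gamma(\mm)$ with $Q(x,x')=G(w,Rx')$ for all $x'\in\HH\otimes\Gamma(\mm)$. Both $w$ and $Rx$ are orthogonal to $\mc N$. Hence
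\begin{equation}\label{Eq:dec}
w=w_0+Rx,\qquad w_0\in\mc H,\qquad G(w_0,w_0)=G(w,w)-Q(x,x).
\end{equation}
If $w\in\mc S$, the three imaginary components of $x$ vanish. With \eqref{Eq:moment}, this proves (1).

We next bound the dimension of $T$ from above. Suppose that $w\in\mc H$ and $e_\l(w)=C(\l)(\xi+i\xi')$ with $\xi,\xi'\in\Gamma(\kk)$. Then $w=v(\xi)+I_\l v(\xi')$ lies in the image of $R$, so
$$0=G(w,w)=Q(\xi)+Q(\xi').$$
By stability $\xi,\xi'\in\Gamma(\zz)$, so $w\in\mc N$. Thus $T\to H^1(S,\Ad\rho_\l)$ is injective.

Taking $w=0$ shows that a parallel section of $\g$ for $C(\l)$ has the form $\zeta_1+\zeta_2^*$ with $\zeta_1,\zeta_2\in\Gamma(Z)$. The $\Lambda$-component of its covariant derivative is $D\zeta_1+\l[\Phi,\zeta_2^*]=0$. By Lemma \ref{Lem:ident} we get $\delbar_\mu\zeta_1=0$, so $\zeta_1=0$. Then $\zeta_2^*\in Z\cap Z^*=0$. Therefore $H^0(S,\Ad\rho_\l)=0$. By Poincaré duality and the Euler characteristic, $H^1(S,\Ad\rho_\l)$ has real dimension $4N$, so $\dim T\leq4N$.

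Finally we exhibit a negative definite subspace of dimension $4N$. Let
$$\mc E=\{\phi\in\Gamma(\Lambda_-)\mid H(\phi,D\zeta)=0\text{ for all }\zeta\in\Gamma(Z)\}.$$
Identify $\Lambda_-\cong\Lambda/\Lambda_+\cong Z\otimes\bar K$. By Lemma \ref{Lem:ident}, $\mc E$ is the orthogonal complement of the image of $\delbar_\mu$ for the definite product $-H$. So it has complex dimension $N$.

The space $\mc E\oplus\mc E\subset\mc W$ is $\HH$-invariant. It is orthogonal to the vectors \eqref{Eq:vz}, because $[\Phi,\zeta^*]\in\Lambda_+$. Hence it lies in $\mc N^\perp$. For non-zero $w\in\mc E\oplus\mc E$, stability and \eqref{Eq:dec} give
$$G(w_0,w_0)\leq G(w,w)<0 .$$
So $w\mapsto[w_0]$ embeds $\mc E\oplus\mc E$ in $T$ as a negative definite subspace. It has real dimension $4N$, so it is all of $T$. This proves (2) and (3).
\end{proof}

\section{The moduli space of stable pencils}\label{Sec:moduli}

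We now integrate Proposition \ref{Prop:T}. We work only with finite-dimensional families, so we never have to integrate the action \eqref{Eq:higher} on pencils.

\subsection{Deforming a stable pencil}

\begin{prop}\label{Prop:IFT}
Let $(\mu^0,t^0,h^0)$ be a stable pencil. Let $(\mu,t)$ be smooth, with $t$ being $\mu$-holomorphic and with $\|\mu-\mu^0\|_2+\|t-t^0\|_1$ small. Then $(\mu,t)$ comes from a stable pencil with $h$ close to $h^0$ in the norm $\|\cdot\|_2$. This metric is unique up to $\mc Z$, and it can be chosen to depend smoothly on finite-dimensional parameters.
\end{prop}

\begin{proof}
Use the bundles $\kk,\zz,\mm$ of $h^0$. The orbit of $\exp Z$ through $h^0$ has tangent space $i\zz$. By the inverse function theorem in each fiber, every nearby metric is moved by a unique small element of $\mc Z$ to a metric $h=h^0(e^\eta\cdot,\cdot)$ with small $\eta\in\Gamma(i\mm)$. So we only consider such metrics.

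The map $\gamma=e^{\eta/2}$ is an isometry from $h$ to $h^0$. Hence
$$E(\mu,t,\eta)=\gamma\big(F+[\Phi\wedge\Phi^{*}]\big)\gamma^{-1},$$
computed from $(\mu,t,h)$, is a 2-form with values in $\kk$. Let $E_\mm$ be its component in $\mm$. By Lemma \ref{Lem:conn}, $E_\mm$ is a smooth map from an open set of $C^{2,1/2}\times C^{1,1/2}\times C^{2,1/2}$ to $C^{0,1/2}$. It is defined whether or not $t$ is $\mu$-holomorphic.

We compute its derivative in $\eta$ at the given pencil. Write $\dot\gamma=-i\xi$ with $\xi\in\Gamma(\mm)$. After conjugation by $\gamma$, the field varies by $i[\Phi,\xi]$. The connection varies by the skew-Hermitian form $\dot D-D\dot\gamma$, where $\dot D\in\Gamma(\Lambda)$ because $t$ is fixed. Comparing components in $\Lambda^*$ gives $\beta=-i(D\xi)^\Lambda$. So the variation is $J_1v(\xi)$. The constant term of \eqref{Eq:moment} now yields
$$\int_S\tr(\xi'\dot E)=-2\omega_1(v(\xi'),J_1v(\xi))=2Q(\xi,\xi').$$
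Thus the derivative is a non-zero multiple of $\mc L$, which is invertible.

The implicit function theorem gives a unique small $\eta$ with $E_\mm=0$. By elliptic regularity it is smooth and depends smoothly on parameters.

If $t$ is $\mu$-holomorphic, then $E$ takes values in $(\gamma Z\gamma^{-1})^\perp$. For small $\eta$ this bundle meets $\zz$ trivially, as it does for $\eta=0$. Hence $E_\mm=0$ implies $E=0$. The resulting pencil is stable by Lemma \ref{Lem:ell}.
\end{proof}

\subsection{Families}

Consider a smooth family of stable pencils $C_b(\l)$, parametrized by a finite-dimensional manifold $B$. It defines a map
$$P_B:B\to T^*\T^n,\qquad b\mapsto[\mu_b,t_b].$$
We call the family \textbf{complete} if $P_B$ is a submersion, and a \textbf{slice} if $P_B$ is a diffeomorphism onto an open set.

\begin{lemma}\label{Lem:complete}
Two families passing through the same stable pencil are, locally and up to $\mc Z$, contained in one complete family.
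\end{lemma}

\begin{proof}
Let $(\mu^0,t^0,h^0)$ be the common pencil. Consider $\mu=\mu_b+\mu_{b'}-\mu^0+\nu$, where $\nu$ ranges over a small ball in a complement of the image of $\delbar_{\mu^0}$. Let $t$ range over the $\mu$-holomorphic covectors near $t^0$, and apply Proposition \ref{Prop:IFT}. Its uniqueness statement shows that the resulting family contains the two given ones.
\end{proof}

Near $b\in B$, use gauge transformations to make the metric constant. Differentiating the family then gives elements of $\mc S$, well defined up to $v(\Gamma(\kk))$. We obtain a linear map $\tau:T_bB\to T$. Define a 2-form on $B$ by
$$\Omega^B_\l(\delta,\delta')=\langle\delta C(\l),\delta'C(\l)\rangle .$$
It is closed, being the pull-back of a constant form on the affine space of connections. By flatness and Stokes' theorem it is unchanged by gauge transformations depending on $b$. Hence $\Omega_\l^B=\tau^*\Omega_\l$, and its coefficients $\Omega_+^B$ and $\omega_1^B$ are closed.

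\begin{lemma}\label{Lem:basic}
We have $\Omega_+^B=P_B^*\Omega_{\mathrm{can}}$, where $\Omega_{\mathrm{can}}$ is the canonical holomorphic symplectic form of $T^*\T^n$. For a slice, $\tau$ is an isomorphism. For a complete family, the forms $\Omega_\l^B$ are locally pulled back by $P_B$, and $[\rho_\l]\in\X$ is locally constant on the fibers of $P_B$.
\end{lemma}

\begin{proof}
The Liouville form of $T^*\T^n$ pulls back to the 1-form $\delta\mapsto t(\delta\mu)$. In the gauge \eqref{Eq:Phi}, the coefficient of $\l$ in $\Omega^B_\l$ is
$$\langle\delta D,\delta'\Phi\rangle+\langle\delta\Phi,\delta'D\rangle=\delta t(\delta'\mu)-\delta't(\delta\mu),$$
which is the differential of that 1-form. This proves the first claim.

For a slice, $\tau^*\Omega_+$ therefore has no real kernel. So $\tau$ is injective, and bijective because $\dim T=4N$.

A complete family contains a slice through each of its points, so $\tau$ is onto. Since $\Omega_+$ has no kernel on $T$, we get
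$$\ker dP_B=\ker\Omega_+^B=\ker\tau .$$
The forms $\Omega_\l^B$ are thus closed and vanish on the fibers' tangent vectors, so they descend locally. Along a fiber, the derivative of $C_b(\l)$ is exact by \eqref{Eq:higher}, so $[\rho_\l]$ is constant.
\end{proof}

\subsection{The hyperkähler structure}

\begin{definition}
Two stable pencils are \textbf{equivalent} if they are joined by a piecewise smooth path of stable pencils along which $[\mu,t]$ is constant. The set of equivalence classes is denoted by $\M$. It comes with a map $P:\M\to T^*\T^n$.
\end{definition}

Along such a path, $\mu$ moves by higher diffeomorphisms. Pencils related by $\mc Z$, or by an isotopy of $S$, are equivalent. So $\Mod(S)$ acts on $\M$, and $P$ is equivariant.

\begin{thm}\label{Thm:HK}
The set $\M$ is a smooth manifold of dimension $4N$, possibly non-Hausdorff, and smooth families of stable pencils define smooth maps to $\M$. It has a $\Mod(S)$-invariant hyperkähler structure $(-G,J_1,J_2,J_3)$ with positive definite metric, such that:
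\begin{enumerate}
\item the map $P$ is a local biholomorphism for $J_1$, and $P^*\Omega_{\mathrm{can}}=\Omega_+$;
\item for every $\l\in\C^*$, the monodromy of $C(\l)$ defines a map $m_\l:\M\to\X$. Its derivative is an isomorphism onto $H^1(S,\Ad\rho_\l)$, complex linear for $I_\l$, and
$$m_\l^*\omega_G=\l\Omega_++2\omega_1-\l^{-1}\overline\Omega_+ .$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{Lem:complete}, every stable pencil lies in a slice. Slices inject into $\M$, and we take them as charts.

Suppose that points of two slices are equivalent. Cover a path joining them by finitely many complete families, and use Lemma \ref{Lem:complete} at the two ends and at each junction. Move along the fibers of these submersions. This shows that nearby points of the two slices with the same image in $T^*\T^n$ are also equivalent. By Lemma \ref{Lem:basic}, the forms $\Omega_\l$ and the monodromies agree there. So the transition maps are identities of open subsets of $T^*\T^n$. Hence $\M$ is a manifold, $P$ is a local diffeomorphism, and $\Omega_\l$ and $m_\l$ are well defined. A complete family maps smoothly to $\M$, so every family does.

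The map $\tau$ identifies the tangent spaces of $\M$ with the spaces $T$. By Proposition \ref{Prop:T}, each carries a positive definite metric and a compatible quaternionic structure. These are determined algebraically by the smooth forms $\omega_1,\omega_2,\omega_3$, so they are smooth and independent of the chart. The three forms are closed. By Hitchin's lemma \cite[Lemma 6.8]{Hit87}, the structure is hyperkähler. It is invariant because the forms $\Omega_\l$ are.

The form $\Omega_+=P^*\Omega_{\mathrm{can}}$ is non-degenerate of type $(2,0)$ both for $J_1$ and for the complex structure pulled back by $P$. So these structures coincide, which proves (1). Statement (2) is Proposition \ref{Prop:T}(3) together with \eqref{Eq:Omega}.
\end{proof}

By (2), the twistor line through a point of $\M$ is, over $\C^*$, the family $\l\mapsto[C(\l)]$.

\begin{Remark}
The rotation $\Phi\mapsto e^{i\theta}\Phi$ is an isometric circle action which rotates $\Omega_+$. It multiplies $\mu_k$ by $e^{i(2-k)\theta}$ and $t_k$ by $e^{i(k-1)\theta}$. For $n=2$ it is the rotation of the fibers, as for Donaldson's metric. For $n\geq3$ it moves the zero section, unlike the circle action of the Feix--Kaledin construction.
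\end{Remark}

\section{A neighborhood of Teichmüller space}\label{Sec:Fuchs}

We show that Fuchsian pencils are stable, with estimates independent of the surface, and deduce Theorems B and C.

\subsection{Existence of pencils}

The hyperbolic metric of $\Sigma$ induces a diagonal metric $h_\Sigma$ solving \eqref{Eq:main} with $\mu=t=0$. This is Hitchin's equation for the uniformizing Higgs bundle. The monodromy of $C(1)$ is the Fuchsian representation of $\Sigma$ \cite{Hit92}, and $D$ is induced by the Levi-Civita connection.

\begin{lemma}\label{Lem:Fuchs}
The Fuchsian pencil is stable. There is a constant $c$, depending only on $n$, such that $\|\xi\|_2\leq c\|\mc L\xi\|_0$ for all $\xi\in\Gamma(\mm)$.
\end{lemma}

\begin{proof}
Since $\Phi_2=0$, the metric is positive and $\Lambda=Z^\perp dz\oplus Z\,d\bar z$. The bundles $Z$ and $\mm$ are parallel. So for $\xi\in\Gamma(\mm)$ we have $D^{1,0}\xi\in\Lambda$ and $D^{0,1}\xi\in\Lambda^*$. Therefore
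$$Q(\xi)=\tfrac12\|D\xi\|_{L^2}^2+\|[\Phi,\xi]\|_{L^2}^2 .$$
We get $\mc L=\frac12D^*D+B$ with $B$ a parallel endomorphism of $\mm$. It is positive definite because $\mm\cap Z=0$, and its spectrum depends only on $n$. Evaluating at a maximum of $|\xi|$ bounds $\sup|\xi|$ by a multiple of $\sup|\mc L\xi|$. Interior Schauder estimates on the hyperbolic plane complete the proof.
\end{proof}

\begin{thm}\label{Thm:exist}
There are $\varepsilon,\delta>0$, depending only on $n$, with the following property. Let $\Sigma$ be any closed Riemann surface of genus at least two. Let $(\mu,t)$ be smooth, with $t$ being $\mu$-holomorphic and $\|\mu\|_2+\|t\|_1<\varepsilon$. Then $(\mu,t)$ comes from a pencil whose metric is at distance less than $\delta$ from $h_\Sigma$ in the norm $\|\cdot\|_2$. This pencil is unique up to $\mc Z$, it is stable, and the monodromy of $C(1)$ is Borel Anosov.
\end{thm}

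\begin{proof}
Follow the proof of Proposition \ref{Prop:IFT} at the Fuchsian pencil. The map $E_\mm$ is a local expression in the data, and on the universal cover it is the same for all $\Sigma$. So its first two derivatives are bounded on a ball of fixed radius, with bounds depending only on $n$. Lemma \ref{Lem:Fuchs} bounds the inverse of its linearization. The contraction argument in the implicit function theorem therefore gives uniqueness on a ball of uniform size, and a solution with $\|\eta\|_2=O(\varepsilon)$. Choose first $\delta$ and then $\varepsilon$ small.

At the Fuchsian pencil, the integrand of $Q$ is uniformly positive definite in $(\xi,D\xi)$. The argument of Lemma \ref{Lem:ell} then gives stability for a uniform $\varepsilon$.

Along a unit speed geodesic, in a suitable parallel frame, the Fuchsian connection is a constant diagonal system with distinct real eigenvalues. The connection $C(1)$ differs from it by $O(\varepsilon)$. By the roughness of exponential dichotomies \cite[Lecture 4]{Coppel}, the flat bundle over the geodesic flow keeps a continuous dominated splitting into lines. This is the Anosov property of \cite{Labourie}.
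\end{proof}

\subsection{The twistor picture}

\begin{thm}\label{Thm:twistor}
There is a $\Mod(S)$-invariant open neighborhood $U$ of $\T$ in $T^*\T^n$ on which $P$ has a canonical equivariant smooth section. Identify $U$ with its image in $\M$, so that $U$ is hyperkähler. Then:
\begin{enumerate}
\item the map $m_1$ is an equivariant biholomorphism from $(U,I_1)$ onto an open neighborhood $U'\subset\X$ of the Fuchsian locus, consisting of Borel Anosov representations;
\item we have $m_1(U\cap\T^n)=U'\cap\Hit$, and on this set $\omega_G=2\omega_1$. So Goldman's form is Kähler there for the complex structure of $\T^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U_0\subset T^*\T^n$ be the set of points whose harmonic representative satisfies $\|\mu\|_2+\|t\|_1<\varepsilon$, with respect to the complex structure it induces. By Theorem \ref{Thm:FTN} it is open and invariant. Theorem \ref{Thm:exist} defines a section $s:U_0\to\M$, which is well defined and equivariant by uniqueness.

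To see that $s$ is smooth near $x_0$, choose a smooth local family of harmonic representatives. Apply Proposition \ref{Prop:IFT} at the pencil over $x_0$ to obtain a slice. Being at distance less than $\delta$ from the Fuchsian metric is an open condition, also when the complex structure varies. So this slice agrees with $s$ near $x_0$. From now on we write $m_1$ for $m_1\circ s$.

Let $\sigma(x)=-x^T$, where the transpose is taken for the antidiagonal symmetric form on $V$. This automorphism of $\g$ sends $\Phi$ to $-\Phi$ and preserves $h_\Sigma$. If $C(\l)$ is the pencil given by Theorem \ref{Thm:exist} for $(\mu,t)$, then $\sigma C(-\l)$ is the one for $(\mu,-t)$. Moreover $C(-1)$ is the image of $C(1)$ under $x\mapsto-x^*$. The composition of these two automorphisms is complex conjugation, up to an inner automorphism. Hence
\begin{equation}\label{Eq:conj}
m_1[\mu,-t]=\overline{m_1[\mu,t]} .
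\end{equation}

Let $\X^a\subset\X$ be the open set of irreducible Borel Anosov representations with trivial centralizer. It is a manifold containing $\Hit$, and $\Mod(S)$ acts on it properly discontinuously \cite{Labourie,GW}. The Hitchin component is one component of the fixed locus of complex conjugation in $\X^a$. We remove the other components from $\X^a$.

Choose a Riemannian metric on $\X^a$ invariant under $\Mod(S)$ and conjugation. The normal exponential map of the Fuchsian locus is a diffeomorphism on an invariant neighborhood $O$ of the zero section. By Theorem \ref{Thm:HK}, $m_1$ is a local diffeomorphism on $m_1^{-1}(\X^a)$, and we pull the metric back to this set. Since $m_1$ maps $\T$ diffeomorphically onto the Fuchsian locus, $dm_1$ identifies the normal bundles, and
$$m_1\circ\exp=\exp\circ\,dm_1 .$$
Let $U$ be the image under $\exp$ of those normal vectors of $\T$ for which $\exp$ is defined and which $dm_1$ sends into $O$. It is open, invariant under $\Mod(S)$ and under $t\mapsto-t$, and $m_1$ is injective on it. This proves (1).

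By \eqref{Eq:conj} and injectivity, $m_1$ maps the zero section onto the fixed locus of conjugation in $U'$, which is $U'\cap\Hit$. The zero section is a complex submanifold for $J_1$ on which $\Omega_+$ vanishes. So $m_1^*\omega_G=2\omega_1$ there, which proves (2).
\end{proof}

\section{Cyclic Higgs bundles and the limits of the picture}\label{Sec:cyclic}

Let $n\geq3$ and fix $\Sigma$. Cyclic Higgs bundles give an unbounded family of pencils. We show that their higher complex structures return to $\Sigma$ at infinity, and that this obstructs any global extension.

\subsection{Cyclic pencils}

For $q\in H^0(\Sigma,K^n)$, the Higgs field $(f+qE_{1n})dz$ has a diagonal harmonic metric $h=\operatorname{diag}(h_1,\dots,h_n)$ \cite{Baraglia}. It depends real-analytically on $q$. The monodromy $r(q)$ defines a real-analytic embedding $r:H^0(\Sigma,K^n)\to\Hit$ \cite{Hit92}.

We regroup the flat connection as in \cite{Chatz}. Put
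$$\Phi=f\,dz+(qE_{1n}dz)^*=f\,dz+\mu_nf^{n-1}d\bar z,\qquad \mu_n=\bar q\,h_1/h_n .$$
The Chern connection $D$ is diagonal and satisfies $D\Phi=0$, and Hitchin's equation becomes \eqref{Eq:main}. So we get a pencil with $t=0$ and with $\rho_1=r(q)$. Define the real-analytic map
$$c:H^0(\Sigma,K^n)\to H^1(\Sigma,K^{1-n}),\qquad c(q)=[\mu_n].$$
Its derivative at $0$ is a multiple of $q\mapsto[\bar q\,g_\Sigma^{1-n}]$, an isomorphism by Serre duality.

\begin{lemma}\label{Lem:decay}
We have $c(q)\to0$ as $q\to\infty$. In particular $|c|$ attains a positive maximum.
\end{lemma}

\begin{proof}
Put $a_i=h_{i+1}/h_i$ for $1\leq i<n$. Let $\Pi=a_1\cdots a_{n-1}$ and $a_0=|q|^2/\Pi$, so that $\mu_n=\bar q/\Pi$. Hitchin's equation is the Toda system
$$\del\delbar\log a_i=2a_i-a_{i-1}-a_{i+1},$$
with indices modulo $n$. We have $a_i=a_{n-i}$, and Dai--Li \cite[Section 5]{DL} prove that $a_0\leq a_1\leq a_i$ for $1\leq i<n$. Summing the equations gives $\del\delbar\log\Pi=2a_1-2a_0$.

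Normalize $g_\Sigma$ by $\del\delbar\log g_\Sigma=g_\Sigma$, and measure all tensors with it. At a minimum of $\Pi$ we get $2a_1\geq n-1$, so $\Pi\geq a_1^{n-1}\geq1$ there. Hence $\Pi\geq1$ everywhere. From $a_0\leq\Pi^{1/(n-1)}$ we also get $\Pi\geq|q|^{2(n-1)/n}$. Therefore
$$|\mu_n|^2=a_0/\Pi\leq\Pi^{-(n-2)/(n-1)}\leq\min\big(1,|q|^{-2(n-2)/n}\big).$$
Let $q\to\infty$ along a sequence. After passing to a subsequence, $q/\|q\|$ converges to a non-zero differential, so $|q|\to\infty$ almost everywhere. By dominated convergence $\mu_n\to0$ in $L^1$. Hence $c(q)\to0$.
\end{proof}

\subsection{No global extension}

\begin{thm}\label{Thm:no}
Let $n\geq3$. There is no hyperkähler structure of either of the following kinds which agrees near Teichmüller space with that of Theorem \ref{Thm:twistor}:
\begin{enumerate}
\item on an open subset of $T^*\T^n$ containing $\T^n$, with $J_1$ the complex structure of $T^*\T^n$;
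\item on an open subset of $\X$ containing $\Hit$, with $I_1$ the complex structure of $\X$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\mu=\mu_np^{n-1}$ and $n\geq3$, Equation \eqref{Eq:dbar} gives $\delbar_\mu(uf^{n-1})=\delbar u\,f^{n-1}d\bar z$. So $\mu_n\mapsto[\mu]$ descends to a holomorphic map $j:H^1(\Sigma,K^{1-n})\to\T^n$, which is an immersion at $0$. For small $q$ the cyclic pencils are stable. They form a smooth family through the Fuchsian pencil, so their classes lie in the open set $U\subset\M$. Hence
\begin{equation}\label{Eq:factor}
r=m_1\circ j\circ c\qquad\text{near }q=0 .
\end{equation}
A hyperkähler metric is Kähler and Ricci-flat, so it is real-analytic in holomorphic coordinates \cite{DK}. The same then holds for its parallel tensors.

Suppose we have an extension as in (1). The real-analytic 2-forms $2(j\circ c)^*\omega_1$ and $r^*\omega_G$ agree near $0$ by \eqref{Eq:factor}, hence everywhere. The form $r^*\omega_G$ is non-degenerate. Indeed, up to a constant, $\re\omega_G$ is the Kähler form of the moduli space of Higgs bundles on $\Sigma$ \cite{Hit87}, and the cyclic Higgs bundles form a complex submanifold of it. So $c$ is a local diffeomorphism everywhere. This is impossible at a maximum of $|c|$.

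Suppose we have an extension as in (2). Near $0$, the map $c$ is a local diffeomorphism and $m_1\circ j$ is a $J_1$-holomorphic immersion. By \eqref{Eq:factor}, the image of $r$ is a $J_1$-complex submanifold near $r(0)$, and $c$ is holomorphic for the induced complex structure. Both properties are real-analytic identities, so they hold on all of $H^0(\Sigma,K^n)$. Then $c$ is a non-constant holomorphic map on a connected complex manifold whose norm attains a maximum. This contradicts the maximum principle.
\end{proof}

\appendix

\section{Proof of Lemma \ref{Lem:ident}}\label{App}

We work in a coordinate frame and write $\zeta=u(f)$ with $u=\sum u_kp^k$. For a matrix $y$, put
$$u'\{y\}=\sum_ku_k\sum_{i+j=k-1}f^iyf^j .$$
The operator $u'\{\cdot\}$ is symmetric for the trace form and commutes with $\ad_f$ and $\ad_{\Phi_2}$. It satisfies $u'\{[f,y]\}=[\zeta,y]$, and $u'\{y\}=u'(f)y$ for $y\in Z$. The same holds with $(\mu,\Phi_2)$ in place of $(u,\zeta)$. We also use that $\ad_f$ maps the lower triangular matrices onto the strictly lower triangular ones.

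\emph{First identity.} Choose $x_0$ with $[f,x_0]=\del\zeta$, and put $x=x_0-u'\{A_1\}$. Then $[f,x]=\del\zeta+[A_1,\zeta]$. By \eqref{Eq:DPhi} we have $[\Phi_2,A_1]=\del\Phi_2+[f,A_2]$, so
$$[\Phi_2,x]=\mu'(f)\del\zeta-u'\{[\Phi_2,A_1]\}=\mu'(f)\del\zeta-u'(f)\del\Phi_2+[A_2,\zeta].$$
Hence $D\zeta-[\Phi,x]=\delbar_\mu\zeta$.

\emph{Second identity.} Let $y\in Z$ and write $y=[f,x]$ with $x$ lower triangular. Then $\tr(x\,\del\Phi_2)=0$, and \eqref{Eq:DPhi} gives
\begin{equation}\label{Eq:A1}
\tr(yA_2)=\tr(x[A_2,f])=\tr([\Phi_2,x]A_1)=\tr(\mu'(f)yA_1).
\end{equation}
The operator $y\mapsto u'\{[y,\Phi_2]\}$ is skew for the trace form. Using \eqref{Eq:DPhi} again,
\begin{equation}\label{Eq:A2}
\tr(\zeta[A_1,A_2])=\tr\big(A_1u'\{[A_2,f]\}\big)=\tr\big(A_1u'(f)\del\Phi_2\big).
\end{equation}
A change of coordinate conjugates $A$ and $\zeta$ by a diagonal matrix and adds a diagonal term to $A$. So the 1-form $\tr(\zeta A)$ is globally defined. By \eqref{Eq:A1} with $y=\del\zeta$ and by \eqref{Eq:A2},
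\begin{align*}
\tr(\zeta F)-d\tr(\zeta A)&=\tr\big(\delbar\zeta\,A_1-\del\zeta\,A_2+\zeta[A_1,A_2]\big)\,dz\wedge d\bar z\\
&=\tr\big(A_1(\delbar\zeta-\mu'(f)\del\zeta+u'(f)\del\Phi_2)\big)\,dz\wedge d\bar z .
\end{align*}
Integrating over $S$ gives $\int_S\tr(\zeta F)=t(\delbar_\mu\zeta)$. \qed

\end{document}
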